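\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\pp}{\mathbf p}
\newcommand{\tH}{\widetilde{\mathbf H}}
\newcommand{\pib}{\overline\pi}
\newcommand{\ut}{\underline t}
\newcommand{\uth}{\underline\theta}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Com}{\operatorname{Com}}

\begin{document}

\title[The Stanley-Reisner ring inside the $0$-Hecke algebra]{The Stanley-Reisner ring of the Boolean algebra inside the $0$-Hecke algebra with central variables}
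\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang realized the noncommutative Hall-Littlewood symmetric functions as characteristics of projective $0$-Hecke modules, which are quotients of the Stanley-Reisner ring of the Boolean algebra. We give a short, self-contained proof of this theorem. We embed the ring in the polynomial ring over the $0$-Hecke algebra, so that the action becomes left multiplication and the rank polynomials become central variables. The theorem then follows from one unitriangular change of basis. The same embedding gives Huang's formulas for the quasisymmetric characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\FF$ of any characteristic and an integer $n\geq1$. The Boolean algebra $\cB_n$ is the poset of subsets of $[n]:=\{1,\ldots,n\}$. Its Stanley-Reisner ring $\FF[\cB_n]$ is generated by commuting variables $y_A$, $A\subseteq[n]$, subject to $y_Ay_B=0$ whenever $A$ and $B$ are incomparable. It is multigraded by giving $y_A$ the degree $t_{|A|}$. The ring closely resembles $\FF[x_1,\ldots,x_n]$, with the \emph{rank polynomials}
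\[
\theta_j:=\sum_{|A|=j}y_A,\qquad 0\leq j\leq n,
\]
in place of the elementary symmetric polynomials. Garsia~\cite{Garsia} showed that it is a free module over $\FF[\theta_0,\ldots,\theta_n]$ with a basis of descent monomials.

The modified Hall-Littlewood symmetric functions are graded Frobenius characteristics of quotients of the polynomial ring, by work of Hotta and Springer~\cite{HottaSpringer} and Garsia and Procesi~\cite{GarsiaProcesi}. Bergeron and Zabrocki~\cite{BZ} defined noncommutative analogues $\tH_\alpha(\bx;t)$ and $\tH_\alpha(\bx;q,t)$, indexed by compositions $\alpha$. Huang~\cite{HuangSR} found the corresponding modules by letting the $0$-Hecke algebra $H_n(0)$ act on $\FF[\cB_n]$. His main theorem is the following; the notation is reviewed in Sections~\ref{sec:H} and~\ref{sec:SR}.

\begin{theorem}[Huang~\cite{HuangSR}]\label{thm1}
For a composition $\alpha$ of $n$, let $I_\alpha$ be the ideal of $\FF[\cB_n]$ generated by the $\theta_j$ with $j\in D(\alpha)\cup\{n\}$ and the $y_A$ with $|A|\notin D(\alpha)\cup\{n\}$. This ideal is homogeneous and $H_n(0)$-invariant, the $H_n(0)$-module $\FF[\cB_n]/I_\alpha$ is projective, and its multigraded noncommutative characteristic is
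\[
\tH_\alpha(\bx;t_1,\ldots,t_{n-1}):=\sum_{\beta\cleq\alpha}\ut^{D(\beta)}\bs_\beta .
\]
The substitution $t_i=t^i$ turns this function into $\tH_\alpha(\bx;t)$. The substitution $t_i=t^i$ for $i\in D(\alpha)$ and $t_i=q^{n-i}$ for $i\notin D(\alpha)$ turns $\tH_{1^n}(\bx;t_1,\ldots,t_{n-1})$ into $\tH_\alpha(\bx;q,t)$.
\end{theorem}

The only earlier proof known to us is the one in~\cite{HuangSR}. It first verifies the Hecke relations, and then shows by a case analysis on multichains that the action commutes with the $\theta_j$. It next imports two basis theorems, Garsia's for $\FF[\cB_n]$ and Norton's~\cite{Norton} for the projective indecomposable modules. Finally it computes the action on both bases and compares the results.

We replace these steps by a single map. Send a multichain $M$ to the sum of the maximal chains through it, read each maximal chain as a permutation $w$, and read $w$ as the basis element $\pib_w$ of $H_n(0)$. Keeping track of the degree, one gets an embedding
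\[
\rho:\FF[\cB_n]\hookrightarrow H_n(0)[t_0,\ldots,t_n].
\]
Under $\rho$ the action becomes left multiplication and $\theta_j$ becomes the central variable $t_j$. So the Hecke relations and the commutation with $\theta_j$ need no separate verification. The descent monomials go, up to their degrees, to a unitriangular basis of $H_n(0)$, and this basis is Norton's. Thus neither basis theorem is assumed: both come out of the proof, from the same triangularity.

The ingredients have precedents. Recording a face by the facets that contain it, and finding bases from these vectors, is Garsia's method~\cite{Garsia}; see Blum-Smith and Marques~\cite[\S4]{BlumSmithMarques} for a recent account. The decomposition of $H_n(0)$ that we meet is Norton's~\cite{Norton}, and the action on its summands is the ribbon tableau action of~\cite[\S3]{HuangTab}. On each homogeneous component, $\rho$ agrees with an isomorphism that Huang gives after proving Theorem~\ref{thm1}, in~\cite[\S4.4]{HuangSR}, and he notes that this isomorphism also yields the Hecke relations. Our contribution is to assemble these isomorphisms into one map that is linear over the rank polynomials, and to derive the whole theorem from it.

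The embedding also gives the second main result of~\cite{HuangSR}, which refines identities of Garsia and Gessel~\cite{GarsiaGessel}.

\begin{theorem}[Huang~\cite{HuangSR}]\label{thm2}
The quasisymmetric characteristic of $\FF[\cB_n]$, graded by length and by multidegree, is
\begin{align*}
\sum_{k\geq0}\ \sum_{\alpha\in\Com(n,k+1)}\ut^{D(\alpha)}\sum_{w\in\Sg^\alpha}q^{\inv(w)}F_{D(w^{-1})}
&=\sum_{w\in\Sg_n}\frac{q^{\inv(w)}\ut^{D(w)}F_{D(w^{-1})}}{(1-t_0)\cdots(1-t_n)}\\
&=\sum_{k\geq0}\ \sum_{\pp\in[k+1]^n}t_{p'_1}\cdots t_{p'_k}\,q^{\inv(\pp)}F_{D(\pp)}.
\end{align*}
\end{theorem}

Here $\Com(n,k+1)$ is the set of sequences $\alpha$ of $k+1$ nonnegative integers with sum $n$. For such a sequence, $D(\alpha)$ is the multiset of its first $k$ partial sums, and $\Sg^\alpha:=\{w\in\Sg_n:D(w)\subseteq D(\alpha)\}$. For a word $\pp$ we put $p'_j:=\#\{i:p_i\leq j\}$.

Sections~\ref{sec:H} and~\ref{sec:SR} fix notation for the $0$-Hecke algebra and for the Stanley-Reisner ring. Section~\ref{sec:action} constructs $\rho$ and proves both theorems. Section~\ref{sec:remarks} contains two remarks, one of which answers the type $A$ case of a question from~\cite{HuangSR}.

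\section{The $0$-Hecke algebra and its characteristics}\label{sec:H}

\subsection{Permutations and compositions}
For a word $\pp=p_1\cdots p_n$ let $D(\pp):=\{i:p_i>p_{i+1}\}$, and let $\inv(\pp)$ be the number of pairs $a<b$ with $p_a>p_b$. We view a permutation $w\in\Sg_n$ as the word $w(1)\cdots w(n)$, so its length is $\inv(w)$. With $s_i:=(i,i+1)$, the word $s_iw$ arises from $w$ by exchanging the letters $i$ and $i+1$.

A composition $\beta\models n$ is determined by its set $D(\beta)\subseteq[n-1]$ of proper partial sums. We write $\beta\cleq\alpha$ if $D(\beta)\subseteq D(\alpha)$, and define $\beta^c$ by $D(\beta^c)=[n-1]\setminus D(\beta)$. The subgroup $\Sg_\beta$ is generated by the $s_i$ with $i\notin D(\beta)$. The longest element of $\Sg_{\beta^c}$ is denoted by $w_0(\beta)$, and its descent set is $D(\beta)$.

\subsection{The algebra}
The $\FF$-algebra $H_n(0)$ has generators $\pib_1,\ldots,\pib_{n-1}$, which satisfy $\pib_i^2=-\pib_i$ and the braid relations. It has a basis $\{\pib_w:w\in\Sg_n\}$, where $\pib_w$ is the product of the generators along any reduced word for $w$. Thus
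\begin{equation}\label{eq:mult}
\pib_i\pib_w=\begin{cases}
\pib_{s_iw},&\text{if $i$ precedes $i+1$ in $w$},\\
-\pib_w,&\text{otherwise, that is, if $i\in D(w^{-1})$}.
\end{cases}
\end{equation}
Lengths add in the factorization of a permutation along a coset of $\Sg_\beta$ (see \cite[\S2.4]{BjornerBrenti}), so
\begin{equation}\label{eq:coset}
\pib_{vu}=\pib_v\pib_u\qquad\text{if $D(v)\subseteq D(\beta)$ and $u\in\Sg_\beta$}.
\end{equation}
For a subset $C\subseteq\Sg_n$ put $\pib_C:=\sum_{w\in C}\pib_w$. By \eqref{eq:mult} one has $\pib_i(\pib_w+\pib_{s_iw})=0$, and hence
\begin{equation}\label{eq:cancel}
\pib_i\pib_C=0\qquad\text{if $s_iC=C$}.
\end{equation}

\subsection{Characteristic maps}
For $\beta\models n$ consider the left ideal\footnote{In \cite{HuangSR} the factor $\pib_{\Sg_\beta}$ is written as the product $\pi$ of the elements $1+\pib_i$ along a reduced word for $w_0(\beta^c)$. The two are equal. For each $s_i\in\Sg_\beta$ we have $\pib_i\pib_{\Sg_\beta}=0$ by \eqref{eq:cancel}, and $\pi\pib_i=0$ because the word may be chosen to end in $s_i$. Hence $\pib_{\Sg_\beta}=\pi\pib_{\Sg_\beta}=\pi$.}
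\[
\bP_\beta:=H_n(0)\,\pib_{w_0(\beta)}\pib_{\Sg_\beta}.
\]
Following Krob and Thibon~\cite{KrobThibon}, the \emph{noncommutative characteristic} of a direct sum of modules $\bP_\beta$ is the sum of the corresponding noncommutative ribbon Schur functions $\bs_\beta$. In the multigraded version each term is multiplied by the degree of its summand. This is well defined because the $\bP_\beta$ are indecomposable and pairwise non-isomorphic~\cite{Norton}. We make no other use of that fact.

For $I\subseteq[n-1]$ there is a one-dimensional module on which $\pib_i$ acts by $-1$ for $i\in I$ and by $0$ for $i\notin I$. The \emph{quasisymmetric characteristic} $\Ch$ sends it to the fundamental quasisymmetric function $F_I$ and is additive on composition series. For a cyclic module $N=H_n(0)z$, the length-graded characteristic is $\sum_{\ell\geq0}q^\ell\Ch(N^{(\ell)}/N^{(\ell+1)})$, where $N^{(\ell)}$ is spanned by the $\pib_wz$ with $\inv(w)\geq\ell$.

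\section{Multichains in the Boolean algebra}\label{sec:SR}

\subsection{Monomials}
The ring $\FF[\cB_n]$ has a basis of monomials $y_M:=y_{A_1}\cdots y_{A_k}$, one for each multichain $M=(A_1\subseteq\cdots\subseteq A_k)$ with $k\geq0$. Let $r(M)$ be the multiset $\{|A_1|,\ldots,|A_k|\}$. Below, $S$ and $T$ denote finite multisets with elements in $\{0,\ldots,n\}$, and we write $\ut^S:=\prod_{j\in S}t_j$ and $\uth^S:=\prod_{j\in S}\theta_j$. So $y_M$ has degree $\ut^{r(M)}$.

The \emph{blocks} of $M$ are the possibly empty sets $A_1,\ A_2\setminus A_1,\ \ldots,\ [n]\setminus A_k$, numbered from $1$ to $k+1$. Let $p_i(M)$ be the number of the block containing $i$.

\subsection{Permutations through a multichain}
A permutation $w$ determines the maximal chain of sets $w[j]:=\{w(1),\ldots,w(j)\}$, $0\leq j\leq n$. Let $C(M)$ be the set of permutations whose chain contains every member of $M$. These are the words that list the first block of $M$ in some order, then the second block, and so on. The unique shortest one, $\sigma(M)$, lists every block in increasing order.

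Given $S$ and $w$, there is exactly one $M$ with $r(M)=S$ and $w\in C(M)$, namely $(w[j]:j\in S)$. For this $M$ we have $w=\sigma(M)$ if and only if $D(w)\subseteq S$. Therefore, as $M$ runs over the multichains with $r(M)=S$,
\begin{equation}\label{eq:count}
\text{the sets $C(M)$ partition $\Sg_n$, and $\sigma$ is a bijection onto $\{w:D(w)\subseteq S\}$.}
\end{equation}

The \emph{descent monomial} of $w$ is $Y_w:=y_{M_w}$, where $M_w:=(w[j]:j\in D(w))$. The blocks of $M_w$ are the maximal increasing runs of $w$, so $\sigma(M_w)=w$.

\section{The $0$-Hecke algebra action as left multiplication}\label{sec:action}

\subsection{The embedding}
Huang's operators on $\FF[\cB_n]$ are defined by
\begin{equation}\label{eq:action}
\pib_i(y_M):=\begin{cases}
y_{s_iM},&p_i(M)<p_{i+1}(M),\\
0,&p_i(M)=p_{i+1}(M),\\
-y_M,&p_i(M)>p_{i+1}(M),
\end{cases}
\end{equation}
where $s_iM$ is obtained from $M$ by exchanging $i$ and $i+1$. They preserve the degree. With $t_0,\ldots,t_n$ as central variables, define a linear map
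\[
\rho:\FF[\cB_n]\to H_n(0)[t_0,\ldots,t_n],\qquad \rho(y_M):=\ut^{r(M)}\,\pib_{C(M)}.
\]

\begin{proposition}\label{prop:embed}
The map $\rho$ is injective, and for all $f\in\FF[\cB_n]$ one has
\[
\rho(\theta_jf)=t_j\,\rho(f)\qquad\text{and}\qquad\rho(\pib_i f)=\pib_i\,\rho(f).
\]
In particular, \eqref{eq:action} defines an $H_n(0)$-action that commutes with every $\theta_j$.
\end{proposition}

\begin{proof}
In a fixed degree the sets $C(M)$ are nonempty and disjoint, so $\rho$ is injective.

The coefficient of $\pib_w$ in $\rho(f)$ is obtained from $f$ by substituting $t_j$ for $y_{w[j]}$, for all $j$, and $0$ for every other variable. This substitution is a ring homomorphism, since the sets $w[j]$ form a chain, and it sends $\theta_j$ to $t_j$. This proves the first identity.

For the second, take $f=y_M$. If $p_i(M)<p_{i+1}(M)$, then $i$ precedes $i+1$ in every word of $C(M)$, and \eqref{eq:mult} gives $\pib_i\pib_{C(M)}=\pib_{C(s_iM)}$. If $p_i(M)>p_{i+1}(M)$, then $i+1$ precedes $i$ in every word, and \eqref{eq:mult} gives $-\pib_{C(M)}$. If $p_i(M)=p_{i+1}(M)$, then $s_iC(M)=C(M)$, and \eqref{eq:cancel} gives $0$.
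\end{proof}

\subsection{Decomposition into projective modules}
For $\beta\models n$ let $Q_\beta$ be the span of the $Y_w$ with $D(w)=D(\beta)$. It is homogeneous of degree $\ut^{D(\beta)}$.

\begin{proposition}\label{prop:decomp}
Each $Q_\beta$ is an $H_n(0)$-submodule isomorphic to $\bP_\beta$, and
\[
\FF[\cB_n]=\bigoplus_{T}\ \bigoplus_{\beta\models n}\uth^TQ_\beta,\qquad\qquad H_n(0)=\bigoplus_{\beta\models n}\bP_\beta .
\]
\end{proposition}

\begin{proof}
Put $b_w:=\pib_{C(M_w)}$. Since $w$ is the unique shortest word in $C(M_w)$,
\[
b_w=\pib_w+(\text{terms of greater length}),
\]
so the $b_w$ form a basis of $H_n(0)$. By Proposition~\ref{prop:embed} we have $\rho(\uth^TY_w)=\ut^T\ut^{D(w)}b_w$, and hence the elements $\uth^TY_w$ are linearly independent. In degree $\ut^S$ there is one of them for each $w$ with $D(w)\subseteq S$. By \eqref{eq:count} this is the dimension of that component. So they form a basis of $\FF[\cB_n]$, which proves the first decomposition.

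Let $D(w)=D(\beta)$. By \eqref{eq:action}, $\pib_iY_w$ is $0$ or $-Y_w$ unless $i$ lies in an earlier run of $w$ than $i+1$. In that case the two letters are not adjacent in $w$, so exchanging them does not change the descent set, and $\pib_iY_w=Y_{s_iw}\in Q_\beta$. Thus $Q_\beta$ is a submodule. It follows that the span $L_\beta$ of the $b_w$ with $D(w)=D(\beta)$ is a left ideal isomorphic to $Q_\beta$, and $H_n(0)=\bigoplus_\beta L_\beta$.

It remains to see that $L_\beta=\bP_\beta$. If $D(w)=D(\beta)$, then $C(M_w)=w\Sg_\beta$. Also $w$ is the longest element of $w\Sg_{\beta^c}$, so $w=vw_0(\beta)$ with $D(v)\subseteq D(\beta^c)$. Applying \eqref{eq:coset} twice gives
\[
b_w=\pib_w\pib_{\Sg_\beta}=\pib_v\cdot\pib_{w_0(\beta)}\pib_{\Sg_\beta}.
\]
So $L_\beta\subseteq\bP_\beta$. Taking $w=w_0(\beta)$ shows that $L_\beta$ contains the generator of $\bP_\beta$.
\end{proof}

\begin{example}
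Let $n=3$. The component of degree $t_1$ is $\theta_1Q_{(3)}\oplus Q_{(1,2)}$. Here $Q_{(3)}=\FF\cdot1$, and $Q_{(1,2)}$ has the basis $Y_{213}=y_{\{2\}}$, $Y_{312}=y_{\{3\}}$. The images under $\rho$ are
\[
\rho(\theta_1)=t_1\pib_{\Sg_3},\qquad
\rho(y_{\{2\}})=t_1(\pib_{213}+\pib_{231}),\qquad
\rho(y_{\{3\}})=t_1(\pib_{312}+\pib_{321}).
\]
\end{example}

\subsection{Noncommutative Hall-Littlewood symmetric functions}
Let $c(\alpha,\beta)$ be the sum of the elements of $D(\alpha)\cap D(\beta)$. Let $\overleftarrow\beta$ be the reverse of $\beta$, and let $\alpha'$ be the reverse of $\alpha^c$. The functions of Bergeron and Zabrocki~\cite{BZ} are
\[
\tH_\alpha(\bx;t)=\sum_{\beta\cleq\alpha}t^{\sum_{i\in D(\beta)}i}\,\bs_\beta,\qquad
\tH_\alpha(\bx;q,t)=\sum_{\beta\models n}t^{c(\alpha,\beta)}q^{c(\alpha',\overleftarrow\beta)}\bs_\beta .
\]

\begin{proof}[Proof of Theorem~\ref{thm1}]
In the first decomposition of Proposition~\ref{prop:decomp}, let $K$ be the sum of all summands other than the $Q_\beta$ with $\beta\cleq\alpha$. It is a homogeneous submodule, because the action commutes with the $\theta_j$. We claim that $I_\alpha=K$.

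The ideal $I_\alpha$ contains all of $\theta_0,\ldots,\theta_n$. It also contains every $Y_w$ with $D(w)\not\subseteq D(\alpha)$. Hence $K\subseteq I_\alpha$. Conversely, $K$ contains every multiple of a $\theta_j$. It also contains every multiple of a $y_A$ with $|A|\notin D(\alpha)$, since $t_{|A|}$ does not divide the degree of any omitted summand. This proves the claim. Therefore
\[
\FF[\cB_n]/I_\alpha\cong\bigoplus_{\beta\cleq\alpha}Q_\beta
\]
as multigraded modules. Each $Q_\beta$ has degree $\ut^{D(\beta)}$ and is isomorphic to the direct summand $\bP_\beta$ of $H_n(0)$. So the quotient is projective and has the stated characteristic.

The first specialization is immediate. The second holds because reversal acts on descent sets by $i\mapsto n-i$, so that $c(\alpha',\overleftarrow\beta)=\sum_{i\in D(\beta)\setminus D(\alpha)}(n-i)$.
\end{proof}

\subsection{The quasisymmetric characteristic}
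Let $N$ be the component of $\FF[\cB_n]$ of degree $\ut^S$. As in~\cite{HuangSR}, its length filtration is taken with respect to $z:=y_{M_0}$, where $M_0:=([j]:j\in S)$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The set $C(M_0)$ is the subgroup generated by the $s_j$ with $j\notin S$. If $r(M)=S$, then $C(M)=\sigma(M)C(M_0)$, so \eqref{eq:coset} and Proposition~\ref{prop:embed} give $y_M=\pib_{\sigma(M)}z$. If $w$ has a descent $j\notin S$, then $\pib_wz=\pib_{ws_j}\pib_jz=0$. By \eqref{eq:count}, $z$ therefore generates $N$, and $N^{(\ell)}/N^{(\ell+1)}$ has a basis consisting of the $\pib_wz$ with $D(w)\subseteq S$ and $\inv(w)=\ell$. By \eqref{eq:mult}, $\pib_i$ acts on the class of $\pib_wz$ by $-1$ if $i\in D(w^{-1})$ and by $0$ otherwise. So the characteristic of $\FF[\cB_n]$ is
\[
\sum_{(S,w):\,D(w)\subseteq S}\ut^Sq^{\inv(w)}F_{D(w^{-1})}.
\]
Writing $S=D(\alpha)$ gives the first expression in the theorem, and summing over $S$ for fixed $w$ gives the second.

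For the third, use \eqref{eq:count} to write $(S,w)=(r(M),\sigma(M))$. The map $M\mapsto\pp=p_1(M)\cdots p_n(M)$ is a bijection from multichains with $k$ members to $[k+1]^n$, and $r(M)=\{p'_1,\ldots,p'_k\}$. For $a<b$, the letter $b$ precedes $a$ in $\sigma(M)$ exactly when $p_a>p_b$. Hence $\inv(w)=\inv(\pp)$ and $D(w^{-1})=D(\pp)$.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{The bases of Garsia and Norton}
The proof of Proposition~\ref{prop:decomp} shows that the $Y_w$ form a free basis of $\FF[\cB_n]$ over $\FF[\theta_0,\ldots,\theta_n]$, which is Garsia's theorem. It also shows that the $\pib_w\pib_{\Sg_\beta}$ with $D(w)=D(\beta)$ form a basis of $\bP_\beta$, which is Norton's. The map $\rho$ carries the first basis to the second, up to the factors $\ut^{D(w)}$, and its image is
\[
\rho(\FF[\cB_n])=\bigoplus_{\beta\models n}\ut^{D(\beta)}\,\bP_\beta[t_0,\ldots,t_n].
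\]

\subsection{The Hecke group algebra}
Let $\mu_i$ be the operator on $\FF\Sg_n$ that sends $w$ to the longer of $w$ and $s_iw$. Up to exchanging left and right, the Hecke group algebra of Hivert and Thi\'ery~\cite{HivertThiery} is the algebra generated by the $\mu_i$ and the left multiplications by the $s_i$. Huang~\cite[\S5.3]{HuangSR} asks whether the operators $s_i$ and $\pib_i$ on the Stanley-Reisner ring of a Coxeter complex generate the Hecke group algebra.

In type $A$ they do. The ring in question is the sum of the components of $\FF[\cB_n]$ whose degree involves neither $t_0$ nor $t_n$. Identify $H_n(0)$ with $\FF\Sg_n$ as a vector space by $\pib_w\mapsto(-1)^{\inv(w)}w$. By \eqref{eq:mult} and the equality $C(s_iM)=s_iC(M)$, the map $\rho$ then intertwines $\pib_i$ with $-\mu_i$ and $s_i$ with $-s_i$. It embeds each homogeneous component in a copy of $\FF\Sg_n$, and it maps the component of degree $t_1\cdots t_{n-1}$ onto such a copy. So the two families of operators satisfy exactly the same relations, and they generate isomorphic algebras.

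\end{document}
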